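# Hakenness at a finite scale

Claude

*Autonomous unpublished manuscript*

A. Statements of the main results
B. Introduction

1. Review of thick triangulations and least weight discs
2. States and moves
3. Thinning and splicing
4. A stable state near the mountain pass
5. Stable states are minimizing
6. Proof of the finite scale theorem
7. Proof of the linear genus theorem

## A. Statements of the main results

Throughout, $M$ is a closed orientable hyperbolic 3-manifold with a thick geodesic triangulation $\mathcal T$ (see 1.1). The *weight* $w(F)$ of a surface is the number of its intersections with the 1-skeleton $\mathcal T^1$. It plays the role of area. The *genus* $g(F)$ is the sum of the genera of the components.

**Definition.** A closed embedded surface $F$ is *$r$-minimizing at* $o\in M$ if every component of $F\cap B(o,r)$ lies in a disc $\Delta\subset F$ with the following property. No subdisc of $\Delta$ has greater weight than a singular disc in $B(o,r)$ with the same boundary.

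In particular, every loop of $F$ inside $B(o,r)$ is then null-homotopic in $F$.

**A1. Theorem** (Finite scale theorem). *There is an absolute constant $C$ such that for every $r$ there are $R$ and $c(r)>0$ with the following property. If $\operatorname{inj}(M)\ge R$, then $M$ contains a nonempty closed separating normal surface $F$ which is $r$-minimizing at every point of $M$. Each component $F_0$ satisfies $w(F_0)\le C\,g(F_0)$. Moreover, if $\mathfrak h(M)$ is the Cheeger constant, then*
$$g(F)\ge c(r)\,\mathfrak h(M)\operatorname{vol}(M).$$

**A2. Corollary.** *There is an absolute constant $C$ such that, for every $r$, every $M$ of large enough injectivity radius contains a smooth closed connected embedded surface $S$ with principal curvatures in $[-C,C]$, with $\operatorname{area}(S)\le C\,g(S)$, and with no essential loop of length less than $r$.*

If a small exceptional set is allowed, the genus can be made proportional to the volume, with an absolute constant.

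**A3. Theorem** (Linear genus theorem). *There is an absolute constant $C$ such that for all $r,\varepsilon>0$ there is $R$ with the following property. If $\operatorname{inj}(M)\ge R$, then $M$ contains a closed embedded surface $F$ with*
$$C^{-1}\operatorname{vol}(M)\le g(F),\ w(F)\le C\operatorname{vol}(M),$$
*which is $r$-minimizing at every point outside a set $\Omega$. Both $\operatorname{vol}(\Omega)$ and $w(F\cap\Omega)$ are at most $\varepsilon\operatorname{vol}(M)$.*

Nothing is assumed about homology, and no covering of $M$ is taken.

## B. Introduction

Reznikov [Re] asks which closed 3-manifolds are Haken, and lists three related conjectures: on Haken coverings, on surface subgroups, and on coverings with $b_1>0$. For hyperbolic manifolds these are now theorems of Kahn–Markovic [KM] and Agol [Ag]. The theorems produce special coverings. They do not say whether a manifold becomes Haken simply by being big. Two precise forms of this question are:

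(\*) Does large injectivity radius force $b_1(M)>0$?

(\*\*) Does large injectivity radius force $M$ to be Haken?

Question (\*) is Cooper's [Ki, Problem 3.58]. The answer is no, by Calegari–Dunfield [CD] and Boston–Ellenberg [BE]. Question (\*\*) was raised in [CD], where a negative answer is suspected. To our knowledge it is open. A positive answer would imply the virtual Haken theorem at once, by residual finiteness.

A two-sided surface other than a sphere is incompressible when it has no compressing disc of any size. Theorem A1 answers (\*\*) positively when compressing discs are tested up to any prescribed size, and it gives a surface which also minimizes weight up to that size. The minimizing property matters: the boundary of a fat tube has no small compressing disc either.

**We do not settle (\*\*) itself.** Our surfaces may have compressing discs that fit in no ball of radius $r$. What we show is that a counterexample must contain surfaces which, in every such ball, look like least area incompressible ones.

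**Earlier work.** The known general source of embedded surfaces in a non-Haken manifold is min-max. It gives minimal surfaces [Pi] and almost normal Heegaard surfaces (Rubinstein, Stocking [Sto]). These are unstable, and the constructions do not exclude small compressing discs. If such a surface is pushed to one side and tightened, it may disappear altogether. The main point of this paper is that, when the injectivity radius is large, the tightening can be brought to a stop almost at once.

**The method.** We use the complexity $w-\lambda\chi$ with $\lambda$ large, and moves supported in balls of a fixed radius. Suppose the surface at the mountain pass can be tightened for a long time in both directions. We cut the region changed by one long tightening into bounded pieces. Many of these pieces lower the complexity on their own, and one of them is far from the place where the pass is crossed. Changing that piece first lowers the pass, which is absurd.

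Theorem A3 comes from tightening a random surface. There the spectral gap of $\mathbb H^3$ keeps the surface from disappearing.

**Borrowed ideas.**

- The complexity is a combinatorial form of the $\gamma$-reduction of Meeks–Simon–Yau [MSY]. Our patterns are those of Kneser and Dunwoody [Du].
- Commuting distant moves at a mountain pass is the idea behind Pitts's almost minimizing property [Pi] and Casson–Gordon weak reduction [CG].
- The model for Theorem A1 is the existence of locally optimal partitions of graphs, due to Stiebitz [Sti] and, for large girth, to Diwan [Di].
- Random local improvement is used for graphs in [ACKK]. The spectral estimate in section 7 is the usual one for factors of independent variables; see [LN].

## 1. Review of thick triangulations and least weight discs

The letter $K$ denotes absolute constants. We write $R$ for a lower bound on $\operatorname{inj}(M)$. It is chosen last, so that all balls which occur are embedded.

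**1.1. Triangulations.** By Breslin [Br1], if $R\ge 10$ then $M$ has a geodesic triangulation $\mathcal T$ whose simplices have diameter at most 1 and are $K$-bilipschitz to a fixed Euclidean simplex. So the number of simplices meeting a ball is bounded in terms of its radius, and the number $V$ of vertices is comparable to $\operatorname{vol}(M)$. Curves and surfaces are in general position with respect to $\mathcal T$.

We need three properties of $\mathbb H^3$.

**1.2. Filling.** *A loop in $B(o,a)$ which crosses $\mathcal T^2$ in $\ell$ points bounds a singular disc in $B(o,a+K)$ of weight at most $K\ell$.*

Homotope the loop, in the complement of $\mathcal T^1$, into the dual graph. The geodesic cone over it has area at most its length. Now push the cone into the dual 2-skeleton by the deformation theorem [E, §10.3].

**1.3. Spectral gap.** *If a function $f$ on the vertices is supported in a ball of radius less than $R-2$, then*
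$$\sum_v f(v)^2\le K\sum_{\text{edges }uv}(f(u)-f(v))^2 .$$

Extend $f$ over the simplices and use that the spectrum of $\mathbb H^3$ begins at 1.

**1.4. Lemma** (Cutting). *For all $D,\eta>0$ there is $L$ with the following property. Let $S\subset M$ be a finite set with $2D|S|<R$. Then the $D$-neighbourhood of $S$ has a partition into sets of diameter at most $L$ such that, for all but $\eta|S|$ points $v\in S$, the ball $B(v,D)$ lies in one set of the partition.*

*Proof.* Each component of the neighbourhood lies in an embedded ball, so we may work in the upper half-space. Cut it into slabs
$$e^{kT+\tau}\le z<e^{(k+1)T+\tau},$$
with $\tau$ uniform in $[0,T]$. Cut the $k$-th slab by a randomly translated square grid of side $Te^{(k+1)T+\tau}$. The cells are bounded and mutually isometric. A given ball of radius $D$ is cut with probability at most $(2D+4\sinh D)/T$. Choose $T$ to make this less than $\eta$. ∎

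The next statement is the weighted form of Dehn's lemma; compare [MY], [JR]. We recall the argument.

**1.5. Lemma.** *Let $N\subset M$ be a compact 3-dimensional submanifold. Let $\gamma_1,\dots,\gamma_k$ be disjoint simple closed curves on $\partial N$ which are null-homotopic in $N$. Then they bound disjoint embedded discs in $N$, each of least weight among the singular discs in $N$ with the same boundary.*

*Proof.* Take a singular disc of least weight $w$, and form the tower of double coverings of thin regular neighbourhoods. At the top, the boundary of the neighbourhood is a union of spheres of total weight $2w$. The lifted curve cuts one sphere into two discs, and one of these has weight at most $w$. The cut-and-paste by which one descends the tower uses each piece at most once. So we get an embedded disc of weight $w$.

Suppose $\Delta_1,\dots,\Delta_{k-1}$ are already disjoint. Take a circle of intersection with $\Delta_k$ which is innermost on some $\Delta_i$. By minimality it bounds subdiscs of equal weight in $\Delta_i$ and $\Delta_k$. Replace the second by a parallel copy of the first. This lowers the number of circles. ∎

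**1.6. Separators.** *Let a graph with $w$ vertices be embedded in a closed orientable surface of genus $g$, and let $m\ge1$. One can delete at most $K(\sqrt{gw}+w/\sqrt m)$ vertices so that each remaining component has at most $m$ vertices.*

The first term makes the graph planar [DV], and the second comes from [LT]. For a disconnected surface, sum over the components and use Cauchy–Schwarz.

## 2. States and moves

Fix an integer $\lambda\ge1$. Put $D=10\lambda+10$, and fix $s\ge 2D$.

**2.1. Patterns.** A *pattern* consists of:

1. a sign at each vertex;
2. a number $w(e)\ge0$ of points on each edge $e$, odd exactly when the ends of $e$ have different signs;
3. in each triangle, a matching of the points on its sides by disjoint arcs. An arc may return to the side it starts from.

The data of a simplex include the data of its faces. The arcs form disjoint circles on the boundary of each tetrahedron, and we fill these with disjoint discs. The result is a closed surface $F$. The signs extend to a colouring of $M\setminus F$ which changes across $F$. In particular $F$ is orientable.

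A component of $F$ is *light* if its weight is at most $4\lambda$. It then has diameter at most $4\lambda+2$, and bounds a compact region inside a ball of that radius. To *erase* it is to delete it and switch the colours in that region.

A *state* is a pattern with no light component. For a compact surface $P$ put $q(P)=w(P)-\lambda\chi(P)$. For a state $X$ with surface $F$ put
$$\Phi(X)=q(F).$$
Each component $F_0$ has $q(F_0)>w(F_0)/2>0$. Since the graph $F\cap\mathcal T^2$ has bounded valence,
$$w(F)/2\le\Phi(X)\le K\lambda\,w(F).\tag{1}$$
The only states with $\Phi=0$ are the two empty states $\ominus$ and $\oplus$.

Share the contribution of each point, arc and disc equally among the vertices of its simplex. This gives
$$\Phi=\sum_v f_v,\tag{2}$$
where $f_v$ depends only on the data in the closed star of $v$.

**2.2. Moves.** The *support* of a change $X\to X'$ of states is the union of the simplices whose data differ. A *move* is a change supported in a ball of radius $s$. It is *descending* if it lowers $\Phi$. A state with no descending move is *stable*. A *path* is a sequence of moves, and its *height* is the maximum of $\Phi$ along it.

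Suppose a state $Y$ agrees with $X$ on the $D$-neighbourhood of the support of $X\to X'$. Then the same change can be made in $Y$. The result is a state, since a light component in it would be one of $X'$ or of $Y$. By (2), $\Phi$ changes by the same amount. We call this *transporting* the change. In particular, changes whose supports are more than $D$ apart commute.

**2.3. Lemma** (Tidying). *Let $X$ be a state with surface $F$. Let $G$ be a closed embedded surface equal to $F$ outside a ball $U$. Then there is a state $X'$, equal to $X$ outside the $D$-neighbourhood of $U$, which has at most $|G\cap e|$ points on each edge $e$ and satisfies*
$$\Phi(X')\le\Phi^+(G):=\sum_{G_0}\max(q(G_0),0),$$
*the sum being over the components of $G$.*

*Proof.* The mod 2 cycle $F+G$ bounds in $U$, so the colouring outside $U$ extends to $M\setminus G$.

Surgery along a disc of weight zero does not increase $\Phi^+$. If the component $G_0$ stays connected, $q$ drops by $2\lambda$. If it splits into $G_1$ and $G_2$, then $q(G_1)+q(G_2)=q(G_0)-2\lambda$, and $q(G_i)\ge-2\lambda$.

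By such surgeries, remove the circles of $G$ from the triangles, and then make the pieces with boundary in each tetrahedron into discs. Erase the closed pieces inside tetrahedra, and then the light components. ∎

## 3. Thinning and splicing

**3.1. Lemma** (Thinning). *There is $N_0=N_0(\lambda)\ge 1$ with the following property. Suppose a state has $w(e)>N_0$, and let $v$ be an end of $e$. Then there is a descending move, supported in $B(v,2D)$, which increases the weight of no edge.*

*Proof.* Suppose a triangle within distance $\lambda+2$ of $e$ contains a returning arc. Push an innermost one across its edge. This isotopy lowers the weight by 2, and Lemma 2.3 gives the move. Assume from now on that there is no such arc.

A *gap* is a segment of an edge between consecutive points of $F$. A *rectangle* is a region of a triangle bounded by two gaps and two arcs. Join two gaps if they are sides of a rectangle, and call the connected components *classes*. A gap is *exceptional* if in some adjacent triangle it is not a side of a rectangle. A triangle without returning arcs accounts for at most three exceptional gaps. So the number of exceptional gaps within distance $\lambda+1$ of $e$ is at most some $n(\lambda)$. Put $N_0=\lambda n(\lambda)+1$.

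Suppose each gap of $e$ lay in a class of at most $\lambda$ gaps. Then one of these classes would have no exceptional gap. The endpoints of its gaps would form a set of at most $2\lambda$ points, closed under passage along arcs of $F$. This would give a light component.

So there is a tree $T$ of $\lambda+1$ gaps, joined by rectangles, which contains a gap of $e$. These gaps and rectangles all have one colour, so no two of them lie on opposite sides of a point or arc of $F$. Hence they form an embedded product $T\times I$ which meets $F$ in $T\times\partial I$. Thicken it to $\Delta\times I$, with $\Delta$ a disc, and put
$$G=(F\setminus\Delta\times\partial I)\cup(\partial\Delta\times I).$$
The weight drops by $2\lambda+2$ and $\chi$ drops by 2, so $q$ drops by 2. The one or two components involved, each of positive $q$, become a single component. Hence $\Phi^+(G)<q(F)$. Apply Lemma 2.3. ∎

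Call a state *lean* if all its edge weights are at most $N_0$. On lean states, $|f_v|$ is bounded in terms of $\lambda$.

**3.2. Splicing.** Let $Y,Z$ be lean states and $A$ a set of vertices. We define a lean state $Y_A$, which is $Z$ on $A$ and $Y$ off $A$.

- A simplex with all its vertices in $A$ gets the data of $Z$. One with no vertex in $A$ gets the data of $Y$.
- A simplex on which $Y$ and $Z$ agree keeps their common data.
- Any other edge gets weight 0 or 1, as parity requires.
- Any other triangle has an even number of points on its boundary. It gets a matching chosen by a fixed rule.

Finally, erase the light components. Erasing is local, so the data of $Y_A$ on the star of $v$ depend only on $Y$, $Z$ and $A$ inside $B(v,D)$. These data are:

(a) those of $Y$, if $B(v,D)$ misses $A$ or if $Y$ and $Z$ agree on $B(v,D)$;

(b) those of $Z$, if all vertices of $B(v,D)$ lie in $A$.

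Also $Y_\emptyset=Y$, and $Y_A=Z$ when $A$ contains all vertices of the support of $Y\to Z$.

**3.3. Lemma.** *For each $a$ there is an integer $E(a)=E(a,\lambda)\ge1$ with the following property. If $\operatorname{diam}A\le a$, there is a path from $Y$ to $Y_A$, supported within distance $D+1$ of $A$, along which $|\Phi-\Phi(Y)|\le E(a)$.*

*Proof.* Add the vertices of $A$ one at a time. Each addition is a move. All the states are lean, and only boundedly many terms of (2) ever change. ∎

## 4. A stable state near the mountain pass

Splicing joins $\ominus$ to $\oplus$. Let $h$ be the least height of a path between them.

**4.1. Theorem.** *There are $H$ and $R$, depending only on $\lambda$ and $s$, such that if $\operatorname{inj}(M)\ge R$ then there is a stable state with $\Phi\ge h-H$.*

*Proof.* Put $E_0=E(14s)$ and $H=(n+1)E_0$, where $n=n(\lambda,s)$ is chosen in Step 5. Suppose that every state with $\Phi\ge h-H$ has a descending move.

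Let $\mathcal A$ be the set of states joined to $\ominus$ by a path of height less than $h$. Let $\mathcal B$ be the set of all other states with $\Phi<h$. Then $\oplus\in\mathcal B$, and every path from $\mathcal A$ to $\mathcal B$ has height at least $h$. We will construct one of smaller height.

*Step 1: the pass can be crossed inside one ball.* Take a path of height $h$ from $\ominus$ to $\oplus$. To each of its states assign a state with $\Phi<h$: itself if possible, and otherwise the result of a descending move. Some two consecutive states are assigned to $\mathcal A$ and $\mathcal B$ respectively. So there is a path of height $h$ from $\mathcal A$ to $\mathcal B$ with at most three moves.

Take a shortest such path. Its inner states have $\Phi=h$, so its moves go up, down, or else up, level, down. Consecutive moves have supports within distance $D$ of each other. Otherwise we could interchange them, which in the first case lowers the height and in the second produces a shorter path. So the path is supported in a ball $U_0$ of radius $4s$. Call its ends $Y\in\mathcal A$ and $Y'\in\mathcal B$.

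*Step 2: the ends can be taken lean.* The state $Y$ has no descending move at distance more than $D$ from $U_0$. Indeed, we could transport such a move to every state of the path, and so join $Y$ to $Y'$ below height $h$. By Lemma 3.1, every edge of weight more than $N_0$ in $Y$ or $Y'$ therefore has its ends within $3D$ of $U_0$.

Apply Lemma 3.1 repeatedly to $Y$ and to $Y'$. No edge weight ever increases, so all these moves stay near $U_0$. After renaming, $Y\in\mathcal A$ and $Y'\in\mathcal B$ are lean, and are joined by a path $\Pi$ of height $h$ supported in a ball $U$ of radius $7s$.

By Lemma 3.3, they are also joined by a path of height at most $\Phi(Y)+E_0$. Hence $\Phi(Y)\ge h-E_0$. Likewise $\Phi(Y')\ge h-E_0$.

*Step 3: long descents.* A *step* from a lean state is a descending move, followed by moves from Lemma 3.1 until the state is lean again. A step is supported in a ball of radius $2s$. It lowers $\Phi$ by at least 1 and at most $E_0$. By the choice of $H$, we can make $n$ successive steps from $Y$, and also from $Y'$.

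*Step 4: a long descent contains many bounded improvements.* Let $Z$ be the result of $n$ steps from $Y$. Let $S$ be the set of vertices within distance $D$ of the support of $Y\to Z$. Then
$$\Phi(Z)\le\Phi(Y)-n,\qquad |S|\le C_1n,$$
with $C_1=C_1(\lambda,s)$.

Apply Lemma 1.4 to $S$, with $\eta$ to be fixed in a moment. Let $A_1,A_2,\dots$ be the vertex sets of the pieces, and form the splices $Y_{A_j}$ of $Z$ into $Y$. If $v\notin S$, or if $B(v,D)$ lies in one piece, then (a) and (b) of 3.2 give
$$\sum_j\big(f_v(Y_{A_j})-f_v(Y)\big)=f_v(Z)-f_v(Y).$$
There are at most $\eta|S|$ other vertices. For each of them only boundedly many $A_j$ meet $B(v,D)$, so the two sides differ by at most some $C_2=C_2(\lambda)$. Take $\eta=1/(2C_1C_2)$. Summing over $v$,
$$\sum_j\big(\Phi(Y_{A_j})-\Phi(Y)\big)\le-n/2 .$$

The diameter bound $L$ of Lemma 1.4, and hence $E_1=E(L)$, **do not depend on $n$**. Each term of the sum is at least $-E_1$. So at least $n/(2E_1)$ of the disjoint nonempty sets $A_j$ satisfy
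$$\Phi(Y_{A_j})\le\Phi(Y)-1.\tag{3}$$

*Step 5: lowering the pass.* Prolong $\Pi$ by $E_1$ steps at each end. We get a path $\Pi'$ of height $h$ from some $Z_-\in\mathcal A$ to some $Z_+\in\mathcal B$, with
$$\Phi(Z_\pm)<h-E_1 .$$
It is supported in $U$ together with $2E_1$ balls of radius $2s$. The number of vertices within distance $2D+1$ of this support is at most some $C_3=C_3(\lambda,s)\ge 1$. Choose $n>2E_1C_3$. Then some $A=A_j$ satisfying (3) contains none of these vertices.

All states of $\Pi'$ agree with $Y$ within distance $2D+1$ of $A$. So the path from $Y$ to $Y_A$ given by Lemma 3.3 can be transported to any of them. Now go from $Z_-$ to $Z_+$ in three stages.

1. Make the change at $A$. The height is at most $\Phi(Z_-)+E_1<h$.
2. Make the moves of $\Pi'$. By (3), the height is at most $h-1$.
3. Undo the change at $A$. The height is at most $\Phi(Z_+)+E_1<h$.

This joins $\mathcal A$ to $\mathcal B$ below height $h$, a contradiction. ∎

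**4.2. Lemma.** *The height $h$ tends to infinity with $R$. For large $R$ it satisfies $h\ge \mathfrak h(M)\operatorname{vol}(M)/K$.*

*Proof.* For large $R$ a move changes fewer than $V/3$ signs. So every path from $\ominus$ to $\oplus$ contains a state in which each sign occurs at least $V/3$ times. Let $b$ be the number of edges whose ends have different signs in that state. By (1), the path has height at least $b/2$.

The signs alone define a normal surface of weight $b$, and of area at most $Kb$. Each colour occupies volume at least $\operatorname{vol}(M)/K$. This gives the inequality.

By merging overlapping balls, the same surface can be covered by disjoint balls with sum of radii at most $3b$. If $b$ stayed bounded as $R\to\infty$, the complement of these balls would be connected, hence of one colour. The other sign would then occur boundedly often, while $V\to\infty$. ∎

## 5. Stable states are minimizing

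Let $W(r)$ bound the weight of every round sphere of radius at most $r+1$. Such a bound exists because a geodesic edge meets the sphere at most twice.

**5.1. Proposition.** *Let $\lambda>W(r)$ and $s\ge r+1+2D$. If a state has no descending move supported in $B(o,s)$, then its surface $F$ is $r$-minimizing at $o$.*

*Proof.* Let $B$ be a closed ball about $o$, of generic radius between $r$ and $r+1$. Call a disc in $F$ *small* if its weight is at most $2\lambda$. Let $Q$ be the union of all small discs bounded by curves of $F\cap\partial B$. Then $Q\setminus B$ is a union of components of $F\setminus B$. Each has weight at most $2\lambda$, and so lies within distance $4\lambda+6$ of $B$.

Let $N$ be the union of $B$ with thin product neighbourhoods of these components. Then $N\subset B(o,r+1+D)$. The surface $F\cap N=(F\cap B)\cup Q$ is properly embedded in $N$, and its boundary lies on $\partial B$. If a curve of $F\cap\partial N$ bounds a small disc, that disc is a component of $F\cap N$. Call the other curves of $F\cap\partial N$ *large*.

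Replace $F\cap N$ by the disjoint least weight discs of Lemma 1.5, and call the result $G$. Each new disc has weight at most $W(r)$, since its boundary bounds a disc on $\partial B$.

To estimate $\Phi^+(G)$, cut $F$ along the large curves. A resulting piece is *inner* if it is a component of $F\cap N$. Otherwise it is *outer*: a component of $F\setminus\operatorname{int}N$ with small discs attached. We have $q(F)=\sum q(P)$ over the pieces. Every piece has $q(P)\ge0$, because:

- a closed piece has $q>0$;
- a disc has large boundary, hence weight more than $2\lambda$;
- any other piece has $\chi\le0$.

The components $\hat P$ of $G$ correspond to the outer pieces $P$. Suppose $P$ has $b(P)$ boundary curves, and its small discs exceed the least weight by $x(P)$ in total. Then
$$q(\hat P)\le q(P)-b(P)\,(\lambda-W(r))-x(P).$$
So $\Phi^+(G)\le q(F)$. The inequality is strict if some piece with $q(P)>0$ is inner, or has $b(P)>0$, or has $x(P)>0$. By Lemma 2.3 and our hypothesis, it is not strict.

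Suppose there were a large curve. The component of $F$ through it has positive $q$, so one of its pieces has positive $q$. That piece is inner or has $b(P)>0$, which is impossible.

Hence all pieces are closed and have positive $q$. It follows that none is inner and that $x(P)=0$ for all of them. So $F\cap N$ is a union of discs, each of least weight among singular discs in $N$. Their subdiscs inherit this property, and $N\supset B(o,r)$. ∎

**5.2. Proposition** (Weight is bounded by genus). *There are absolute constants $r_0$ and $K_1$ with the following property. Let $F$ be a union of components of the surface of a state. Let $w'$ be the number of points of $F\cap\mathcal T^1$ at which $F$ is not $r_0$-minimizing. Then*
$$w(F)\le K_1\,g(F)+2w'.$$

*Proof.* Write $w=w(F)$ and $g=g(F)$. Apply 1.6 to the graph $F\cap\mathcal T^2$, which has $w$ vertices and bounded valence. Put $r_0=m+2+K$, with $K$ as in 1.2.

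Let $P$ be a remaining component, joined to deleted vertices by $\ell(P)$ arcs. Suppose $F$ is $r_0$-minimizing at some vertex $o$ of $P$. A thin neighbourhood of $P$ in $F$ lies in $B(o,m+1)$, and hence in a disc $\Delta$ as in the definition. One boundary curve of this neighbourhood bounds a subdisc of $\Delta$ containing $P$. That curve crosses $\mathcal T^2$ at most $\ell(P)$ times. By 1.2, $P$ has at most $K\ell(P)$ vertices.

The other remaining components have at most $w'$ vertices in all. Therefore, for an absolute constant $K_2$,
$$w\le w'+K_2\big(\sqrt{gw}+w/\sqrt m\big).$$
Choose $\sqrt m\ge4K_2$, and use $K_2\sqrt{gw}\le w/4+K_2^2\,g$. ∎

## 6. Proof of the finite scale theorem

**6.1. Proof of Theorem A1.** We may assume $r\ge r_0$. Choose $\lambda$ and $s$ as in Proposition 5.1. By Lemma 4.2, $h\ge2H$ once $R$ is large. Theorem 4.1 then gives a stable state with $\Phi\ge h/2>0$. Its surface $F$ is nonempty and separates the two colours.

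By Proposition 5.1, $F$ is $r$-minimizing at every point. It is normal: otherwise one of its discs meets an edge twice, the usual normalizing isotopy lowers the weight, and Lemma 2.3 gives a descending move.

Proposition 5.2 gives $w(F_0)\le K_1g(F_0)$ for each component. Together with (1), this gives
$$g(F)\ge \frac{h}{2KK_1\lambda}.$$
Lemma 4.2 completes the proof. ∎

**6.2. Proof of Corollary A2.** Take a component of the surface of Theorem A1, for the scale $r+2$. Breslin [Br2] shows that a normal surface in a thick geodesic triangulation can be isotoped to a smooth embedded surface, each normal disc becoming $C^\infty$-close to a member of a compact family of models in its tetrahedron. So the principal curvatures are bounded, and the area is at most $K$ times the weight.

A loop of length less than $r$ on the smooth surface comes from a loop of $F$ inside a ball of radius $r+2$. It is therefore null-homotopic in the surface. ∎

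## 7. Proof of the linear genus theorem

Assume $r\ge r_0$, and choose $\lambda,s$ as in Proposition 5.1 for the scale $r+1$. Below, $C_r$ denotes constants depending only on $r$.

Call a vertex $v$ *active* in a state if there is a descending move supported in $B(v,s)$. Let $\Omega$ be the union of the closed unit balls about the active vertices. By Proposition 5.1, the surface is $r$-minimizing at every point outside $\Omega$.

**7.1. A random descent.** Give the vertices independent uniform signs $\xi_v$. Give each edge weight 0 or 1, and erase the light components. The result is a lean state with $\Phi\le K\lambda V$.

Divide the vertices into $k\le C_r$ classes, so that vertices of one class are more than $10s$ apart. In a *round* we go through the classes in order. At each active vertex $v$ of the current class we make a step (section 4, Step 3) supported in $B(v,2s)$. By 2.2, the step can be chosen by a rule which depends only on the data in $B(v,3s)$. We choose the rule to commute with the reversal of all signs. Steps at vertices of one class commute.

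Every step lowers $\Phi$, so there are at most $K\lambda V$ steps in all. Let $a_j$ be the number of active vertices after $j$ rounds. If $v$ is active at the start of a round, then some step is made within distance $10s$ of $v$ during that round. Hence $\sum_ja_j\le C_rV$. Given $T$, we can therefore fix $j\le T$ with
$$\mathbb E\,a_j\le C_rV/T.\tag{4}$$
Let $F$ be the surface after $j$ rounds, and $x_v=\pm1$ the sign at $v$.

**7.2. The surface survives.** The sign $x_v$ is an odd function of the variables $\xi_u$ with $d(u,v)\le\rho:=3skT+D$. Expand it as
$$x_v=\sum_{I\ne\emptyset}\hat x_v(I)\prod_{u\in I}\xi_u .$$
For fixed $I$, the function $v\mapsto\hat x_v(I)$ is supported in the ball of radius $\rho$ about any element of $I$. Take $R>\rho+2$, apply 1.3 to each of these functions, and sum over $I$. By Parseval's identity,
$$V\le K\,\mathbb E\sum_{\text{edges }uv}(x_u-x_v)^2\le4K\,\mathbb E\,w(F).\tag{5}$$

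**7.3. Proof of Theorem A3.** For large $T$, (4) and (5) give
$$\mathbb E\big(w(F)-\sqrt T\,a_j\big)\ge V/(8K).$$
Fix an outcome for which the expression in parentheses is at least $V/(8K)$. Then $w(F)\ge V/(8K)$. Since the state is lean, $a_j\le w(F)/\sqrt T\le C_rV/\sqrt T$.

So $\operatorname{vol}(\Omega)$ and $w(F\cap\Omega)$ are at most $C_rV/\sqrt T$. Choose $T$ to make this less than both $\varepsilon\operatorname{vol}(M)$ and $V/(32K)$. Proposition 5.2 then gives
$$g(F)\ge V/(16KK_1).$$

For the upper bounds, note that $-\chi(F)\le\Phi/\lambda\le KV$. The number of components is at most $w(F)/(4\lambda)\le\Phi/(2\lambda)$. Hence $g(F)\le KV$. Proposition 5.2 now bounds $w(F)$ by an absolute multiple of $V$. ∎
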